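# Hankel quasideterminants for the fully noncommutative Painlevé equations II–VI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Retakh and Rubtsov expressed the Bäcklund iterates of solutions of a noncommutative Painlevé II equation through Hankel quasideterminants. We prove such a theorem for every Painlevé type that has parameters: II, III($D_7$), III($D_6$), IV, V and VI. No commutation relations are imposed, even on the independent variable. For this purpose we construct a fully noncommutative Painlevé VI system, with a Bäcklund transformation and an isomonodromic Lax pair. Over a division ring, explicit conditions on the parameters guarantee that the construction never breaks down.

## 1. Known results and what is new

A Painlevé system is called *fully noncommutative* if its independent variable need not commute with the unknowns. In the commutative case, Hankel determinant formulas follow from Okamoto's Toda equations [KMNOY]. To my knowledge, the best noncommutative results are the following.

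* Retakh and Rubtsov [RR, Theorems 2.1 and 3.2] solved the noncommutative Toda chain by Hankel quasideterminants and applied this to a fully noncommutative $P_{II}$.
* Bobrova, Retakh, Rubtsov and Sharygin [BRRS] did the same for $P_{IV}$. Both papers propose extending the approach to the other Painlevé equations.
* Bobrova and Sokolov [BS] give Hamiltonian systems of types I–V with a non-abelian constant, which amounts to a non-central time. Their type VI systems, like Kawakami's [K], have central time.
* Bäcklund transformations of the Hamiltonian systems are given in [BGS, B]. The time there is central, except for types II and IV.
* Non-abelian systems of types III and V with central time were obtained from Volterra and Toda lattices in [A, AK].

The new results are:

1. a Painlevé VI system with non-central time, with a Bäcklund transformation and a Lax pair (Theorems A and C);
2. Hankel quasideterminant formulas with non-central time for types VI, V, III($D_6$) and III($D_7$) (Theorems A and B);
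3. for all six types, conditions on the parameters under which every required inverse exists, for every seed solution in a division ring.

The system of [BRRS] is a special case of Theorem A, and the construction of [RR] is a special case of Theorem B. The remaining types, I and III($D_8$), have no parameters to shift. We treat one Hamiltonian analogue of each type and one direction in its parameter lattice.

## 2. Statements

Let $\mathbb F$ be an algebraically closed field of characteristic $0$. Let $R$ be an associative unital $\mathbb F$-algebra with an $\mathbb F$-linear derivation $X\mapsto X'$.

### Hankel sequences

Given $c_0,\omega,\chi\in R$, put $\partial X=X'+X\omega$ and
$$c_{k+1}=\partial c_k+\sum_{i+j=k-1}c_i\chi c_j,\qquad H_n=(c_{i+j})_{i,j=0}^n. \tag{1}$$
The *Hankel sequence with data* $(c_0,\omega,\chi)$ consists of $\Theta_0=c_0$ and the quasideterminants
$$\Theta_n=|H_n|_{nn}=c_{2n}-(c_n,\dots,c_{2n-1})\,H_{n-1}^{-1}\,(c_n,\dots,c_{2n-1})^{T}.$$
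By the Schur complement formula, $\Theta_n$ is defined once $\Theta_0,\dots,\Theta_{n-1}$ are invertible. We write $u_n=(\partial\Theta_n)\Theta_n^{-1}$. The sequence in [RR] has data $(\phi,0,\psi)$.

### One system for types VI, V, IV and III($D_6$)

Fix scalars $\alpha,\beta,\gamma,b,\mu,\nu,\kappa$ and put
$$f(X)=\alpha X^2+\beta X+\gamma,\qquad g(X)=\mu X+\nu,\qquad Q(X)=\alpha X(X+b)+\mu X+\kappa .$$
Write $\dot f=2\alpha X+\beta$. Let $t\in R$ satisfy $t'=f(t)$, and assume that $F=f(t)$ is invertible. For $q,p\in R$ put
$$y=q-t,\qquad \Delta X=\alpha(qX+Xq)+\beta X.$$
The system $P(b,g,Q)$ is
$$q'=f(q)(py+b)+y\big(pf(q)+g(q)\big), \tag{2a}$$
$$p'=-\big(pf(q)+g(q)\big)p-\mu py-\Delta(pyp+bp)-\kappa . \tag{2b}$$
These are Hamilton's equations for
$$\operatorname{tr}\big[(q-t)\big(pf(q)p+g(q)p+\kappa\big)+b\,f(q)p\big].$$
The types are identified by comparison with the standard commutative Hamiltonians, listed for example in [KNY].

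* **$f=X(X-1)$.** In the commutative case the derivation is $t(t-1)\,d/dt$, and we get Okamoto's four-parameter Hamiltonian of $P_{VI}$.
* **$f=X$.** In the commutative case the derivation is $t\,d/dt$. The substitution $q=tU$, $p=V/t$ gives the Hamiltonian
$$U(U-1)V(V+\mu t)+((b+\nu-1)U-\nu)V+\kappa tU.$$
This is $P_V$ if $\mu\ne0$. If $\mu=0\neq\kappa$, it is $P_{III}(D_6)$ with coordinate and momentum interchanged.
* **$f=1$, $\mu\neq0$.** This is $P_{IV}$. For $g=X$, the variables $(f_0,f_1,f_2)=(p+q,-p,-y)$ turn (2) into the system of [BRRS].

Put
$$g_n=g-n\dot f,\qquad Q_n(X)=Q(X-n),\qquad S(X)=Q(-X).$$
Starting from $(q_0,p_0)=(q,p)$, and writing $y_n=q_n-t$, define
$$\begin{aligned}
w_{n+1}&=n+b+y_n\big(p_n+g_n(q_n)f(q_n)^{-1}\big),\\
y_{n+1}&=F\,y_n^{-1}(w_{n+1}-n-b)(w_{n+1}-n-1)\,S(w_{n+1})^{-1},\\
p_{n+1}&=(n+1-w_{n+1})\,y_{n+1}^{-1}.
\end{aligned}\tag{3}$$
For commuting variables and type VI, this is a form of the discrete Painlevé equation with symmetry $D_4^{(1)}$ [KNY]. Call step $n$ *regular* if the five elements
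$$y_n,\quad f(q_n),\quad w_{n+1}-n-b,\quad w_{n+1}-n-1,\quad S(w_{n+1})$$
are invertible.

Factor $f=\ell m$, where $\ell=\ell_1X+\ell_0$ and $m=m_1X+m_0$. Put $z=py$. Let $\Theta_n,u_n$ come from the Hankel sequence with data
$$c_0=\ell(q),\qquad \omega=-\Delta z-(\alpha b+\mu)q,\qquad \chi=Q(z)m(t)+m_1(z+b-1)pF. \tag{4}$$
Define $\hat\Theta_n,\hat u_n$ in the same way with $\ell$ and $m$ interchanged. For a solution of (2), all the Hankel entries are noncommutative polynomials in $t,q,p$.

**Theorem A.** *Let $(q,p)$ solve $P(b,g,Q)$. If steps $0,\dots,N-1$ are regular, then (a) and (b) hold for $1\le n\le N$.*

*(a) The pair $(q_n,p_n)$ solves $P(b,g_n,Q_n)$.*

*(b) The quasideterminants $\Theta_n,\hat\Theta_n$ are defined, and they determine $(q_n,p_n)$ as follows.*

| Type | $(\ell,m)$ | $q_n$ | $p_n(q_n-t)$ |
|---|---|---|---|
| VI | $(X,X-1)$ | $\Theta_n(\Theta_n-\hat\Theta_n)^{-1}$ | $z+n+\sum_{j=0}^{n-1}(u_j-\hat u_j)$ |
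| V, III($D_6$) | $(X,1)$ | $\Theta_n\hat\Theta_n^{-1}$ | $z+n-\sum_{j=0}^{n-1}(u_j-\hat u_j)$ |
| IV | $(1,1)$ | $-\mu^{-1}u_n$ | $n+\mu^{-1}(\Theta_n\Theta_{n-1}^{-1}-\kappa)$ |

*(c) Suppose that $R$ is a division ring and that*
$$b\ne1,\qquad \gcd(f,g_n)=1,\qquad Q(-n-1)\,Q(-n-b)\ne0\qquad\text{for all }n\ge0. \tag{5}$$
*Then every step is regular, for every solution $(q,p)$.*

### The two remaining types

**Theorem B.** *Let $a\in\mathbb F$.*

*(II) Let $x'=1$, and let $u$ be any solution of*
$$u''=2u^3-2xu-2ux+4(a+\tfrac12).$$
*Take the Hankel sequence with data $\big(1,\ u,\ x-\tfrac12(u'+u^2)\big)$. If $\Theta_1,\dots,\Theta_n$ are invertible, then $u_n$ solves the same equation with parameter $a+n$. In a division ring, all $\Theta_n$ are invertible if $a\notin\{-1,-2,\dots\}$.*

*(III($D_7$)) Let $t'=t$ with $t$ invertible, and let*
$$q'=2qpq+aq+t,\qquad p'=-2pqp-ap-1 .$$
*Take the Hankel sequence with data $(1,qp,q)$. If $\Theta_1,\dots,\Theta_n$ are invertible, then*
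$$q_n=\Theta_n\Theta_{n-1}^{-1},\qquad p_n=q_n^{-1}(u_n-n)$$
*solve the same system with parameter $a+n$. In a division ring, all $\Theta_n$ are invertible.*

The $D_7$ system is a special case of a system in [BS, §4]. Under the hypotheses of [RR, Theorem 3.2], take $u=\phi'\phi^{-1}$ in part (II). The data become $(1,u,\phi\psi)$, so $c_k=a_k\phi^{-1}$ and $u_n=\theta_{n+1}'\theta_{n+1}^{-1}$ in the notation of that paper.

## 3. The Toda chain

The next lemma is a version of [RR, Theorem 2.1] valid over any $R$. The proof uses the classical three-term recurrence of orthogonal polynomials. For the role of the generating series in the commutative case, see [KMO].

**Lemma 1.** *Let $\omega,\chi,T_0,\dots,T_N\in R$, with $T_0,\dots,T_{N-1}$ invertible. Put*
$$u_n=(\partial T_n)T_n^{-1},\qquad v_0=T_0\chi,\qquad v_{n+1}=T_{n+1}T_n^{-1}\qquad(0\le n<N).$$
*Suppose that $u_n'=v_{n+1}-v_n$ for $0\le n<N$. Then the Hankel sequence with data $(T_0,\omega,\chi)$ is defined up to index $N$, and $\Theta_n=T_n$.*

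*Proof.* Work in $R((\lambda^{-1}))$, where $\lambda$ is central and $\lambda'=0$. Put
$$c=\sum_{k\ge0}c_k\lambda^{-k-1},\qquad \mathcal DX=\partial X+X\chi c.$$
Then $\mathcal D(YX)=Y'X+Y\mathcal DX$. Define
$$\Psi_0=c,\quad G_0=T_0,\qquad \Psi_{n+1}=(\lambda-u_n)\Psi_n-G_n,\quad G_{n+1}=v_{n+1}\Psi_n .$$
We claim that
$$\mathcal D\Psi_n=\lambda\Psi_n-G_n\quad(n\le N),\qquad \mathcal DG_n=u_nG_n+v_n\Psi_n\quad(n<N).$$
For $n=0$ these follow from (1) and the definitions of $u_0,v_0$. Inductively,
$$\mathcal D\Psi_{n+1}=-(v_{n+1}-v_n)\Psi_n+(\lambda-u_n)(\lambda\Psi_n-G_n)-u_nG_n-v_n\Psi_n=\lambda\Psi_{n+1}-G_{n+1}.$$
If $n+1<N$, applying $\partial$ to $T_{n+1}=v_{n+1}T_n$ gives $v_{n+1}'=u_{n+1}v_{n+1}-v_{n+1}u_n$. Hence $\mathcal DG_{n+1}=u_{n+1}G_{n+1}+v_{n+1}\Psi_{n+1}$, and the claim follows.

The operator $\mathcal D$ does not raise the degree in $\lambda$. So $(\lambda-\mathcal D)\Psi_n=G_n$ gives, by induction,
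$$\Psi_n=T_n\lambda^{-n-1}+O(\lambda^{-n-2}).$$
By construction, $\Psi_n$ equals $\pi_nc$ plus a polynomial, where $\pi_n=\sum_i\pi_{ni}\lambda^i$ is monic of degree $n$. Therefore $\sum_i\pi_{ni}c_{i+j}$ is $0$ for $j<n$ and is $T_n$ for $j=n$.

Thus the lower unitriangular matrix $(\pi_{ki})$ times $H_n$ is upper triangular with diagonal $T_0,\dots,T_n$. In particular $H_{n-1}$ is invertible. Eliminating $\pi_{n0},\dots,\pi_{n,n-1}$ from the last row gives $|H_n|_{nn}=T_n$. ∎

## 4. The Bäcklund transformation

Let $P^\circ(b,g,Q)$ denote (2) with every product reversed, that is, the same system over $R^{\rm op}$. In computations, $f$ and $g$ stand for $f(q)$ and $g(q)$. With $K=\alpha t+\beta$, we have
$$f(q)=F+yK+\alpha qy=F+Ky+\alpha yq. \tag{6}$$

**Lemma 2.** *Assume (2a), and put $z=py$. Then (2b) implies*
$$z'=(z+b-1)pF+Q(z)t-qQ(z). \tag{7}$$
*If $y$ is invertible, then (7) implies (2b).*

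*Proof.* Put $r=(z+b)p$. Substituting (2) into $z'=p'y+p(q'-F)$ gives
$$z'=rf-(\Delta r)y-pF+\mu(zt-qz)+\kappa(t-q).$$
By (6), $rf-(\Delta r)y=rF+\alpha(ryt-qry)$. Since $ry=z(z+b)$, this proves (7). If $y$ is invertible, then $q'$ and $z'$ determine $p'$, which gives the converse. ∎

**Lemma 3.** *Let $(q,p)$ solve $P(b,g,Q)$, with $f(q)$ invertible. Put $p^\circ=p+gf^{-1}$. Then $(q,p^\circ)$ solves $P^\circ\big(b,-g,Q(-b-X)\big)$.*

*Proof.* Equation (2a) becomes $q'=(yp^\circ+b)f+(fp^\circ-g)y$, as required.

Put $h=gf^{-1}$. Differentiating $hf=g$ gives $h'=\Lambda(q')$, where
$$\Lambda(X)=(\mu X-h\,\Delta X)f^{-1}=f^{-1}\big(\mu X-(\Delta X)h\big).$$
The two expressions agree because $[q,\Delta X]=[f,X]$. Apply the second expression to the first summand of $q'=f(py+b)+yp^\circ f$, and the first expression to the second summand. This gives
$$h'=\mu(py+b+yp^\circ)-\Delta(pyh+bh+hyp^\circ).$$
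Adding (2b), we obtain
$$(p^\circ)'=-p^\circ(fp^\circ-g)+\mu yp^\circ-\Delta(p^\circ yp^\circ+bp^\circ)-(\kappa-\mu b).$$
Finally, $\alpha X(X+b)-\mu X+\kappa-\mu b=Q(-b-X)$. ∎

The next lemma is the main computation.

**Lemma 4.** *Let $(q,p)$ solve $P^\circ(b,g,Q)$. Put $z=yp$ and $\Pi=z(z+b-1)$, and suppose that $y$, $\Pi$ and $Q(z)$ are invertible. Define*
$$\tilde y=Fy^{-1}\Pi\,Q(z)^{-1},\qquad \tilde q=t+\tilde y,\qquad \tilde p=(1-b-z)\tilde y^{-1}.$$
*Then $(\tilde q,\tilde p)$ solves $P\big(b,-g-\dot f,Q(1-b-X)\big)$, and*
$$z'=\tilde q\,Q(z)-Q(z)\,q. \tag{8}$$

*Proof.* Put $\tilde g=-g-\dot f$. The linear coefficient of $Q(1-b-X)$ is $\alpha b-\mu-2\alpha$, so the new parameters have the required form.

Write $Q$ for $Q(z)$, and put $s=y^{-1}\Pi=p(z+b-1)$. Lemma 2 over $R^{\rm op}$ gives
$$z'=Fs+tQ-Qq,$$
which is (8). Since $Qy=\Pi\tilde y^{-1}F$, the element $\tilde z=\tilde p\tilde y=1-b-z$ satisfies
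$$\tilde z'=(\tilde z+b-1)\tilde pF+Qt-\tilde qQ .$$
This is (7) for the new pair. By Lemma 2 it remains to prove (2a) for the new pair, namely
$$\tilde y'=f(\tilde q)(1-z)+\tilde y(1-b-z)\tilde y^{-1}f(\tilde q)+\tilde y\,\tilde g(\tilde q)-F. \tag{9}$$

Introduce the commuting linear operators
$$\mathcal PX=zX+Xz+(b-1)X,\qquad \mathcal QX=\alpha\,\mathcal PX+(\alpha+\mu)X .$$
For every $\mathbb F$-linear derivation $\delta$ of $R$ we have $\delta\Pi=\mathcal P(\delta z)$ and $\delta Q=\mathcal Q(\delta z)$. Put
$$J=\Pi Q^{-1}=yF^{-1}\tilde y,\qquad W=J\tilde qQ,$$
and note that $J$ commutes with $z$. We apply the bijection $X\mapsto yF^{-1}XQ$ to both sides of (9).

*Right side.* By (6), the image of $f(\tilde q)$ is $M=yQ+yKs+\alpha W$. So the right side becomes $M-\mathcal PM+J\tilde g(\tilde q)Q-yQ$. This equals
$$yKs-\mathcal P(yKs)-\mathcal QW-(\beta+\nu)\Pi-\mathcal P(yQ). \tag{10}$$

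*Left side.* Since $F'=(2K-\beta)F$, the left side becomes
$$2yKs-\beta\Pi+ys'-JQ'.$$
By (8), $JQ'=\mathcal QW-\mathcal Q(\Pi q)$. The equation $y'=(z+b)f+(fp+g)y-F$ and the identity $p\Pi=sz$ give
$$y's=\mathcal P(fs)+fs-Fs+g\Pi .$$
By (6), $fs=Fs+yKs+\alpha q\Pi$. Hence
$$ys'=\mathcal P(z')-y's=\mathcal P(tQ-Qq)-\mathcal P(yKs)-yKs-\mathcal Q(q\Pi)-\nu\Pi .$$
The left side therefore becomes
$$yKs-\mathcal P(yKs)-\mathcal QW-(\beta+\nu)\Pi+\mathcal P(tQ-Qq)-\mathcal Q[q,\Pi]. \tag{11}$$

Subtracting (10) from (11) and using the derivation $\delta=[q,\cdot\,]$, we get
$$\mathcal P[q,Q]-\mathcal Q[q,\Pi]=(\mathcal P\mathcal Q-\mathcal Q\mathcal P)[q,z]=0 .$$
This proves (9). ∎

## 5. Proof of Theorem A

**(a)** Apply Lemma 3 and then Lemma 4 to $(q_n,p_n)$. The element called $z$ in Lemma 4 is $y_np_n^\circ=w_{n+1}-n-b$, so the composite map is (3). The parameters change by
$$(g_n,Q_n)\mapsto\big(-g_n,\,Q_n(-b-X)\big)\mapsto\big(g_n-\dot f,\,Q_n(X-1)\big)=(g_{n+1},Q_{n+1}).$$

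**(b)** Put $w_0=-z$, so that $w_n=n-p_ny_n$ for all $0\le n\le N$. Abbreviate $f_n=f(q_n)$ and $S_n=S(w_n)$. For $0\le n<N$, equations (2a) and (8) read
$$q_n'=w_{n+1}f_n-f_nw_n,\qquad w_{n+1}'=q_{n+1}S_{n+1}-S_{n+1}q_n . \tag{12}$$
This is a non-abelian modified Volterra lattice. We pass to the Toda chain by a variant of the known Miura maps for that lattice (see [A, §2]).

Write $S(X)=\alpha X^2+\sigma X+\kappa$, where $\sigma=-\alpha b-\mu$. Let $\{X,Y\}=XY+YX$, and put
$$\omega_n=\alpha\{q_n,w_n\}+\beta w_n+\sigma q_n .$$
Then $\omega_0=\omega$. From (12),
$$f_n'=\big(\alpha\{q_n,w_{n+1}\}+\beta w_{n+1}\big)f_n-f_n\big(\alpha\{q_n,w_n\}+\beta w_n\big),$$
$$S_{n+1}'=\big(\alpha\{q_{n+1},w_{n+1}\}+\sigma q_{n+1}\big)S_{n+1}-S_{n+1}\big(\alpha\{q_n,w_{n+1}\}+\sigma q_n\big).$$
Hence
$$(S_{n+1}f_n)'=\omega_{n+1}S_{n+1}f_n-S_{n+1}f_n\omega_n.$$
So the invertible elements defined by $\Omega_0=1$ and $\Omega_{n+1}=S_{n+1}f_n\Omega_n$ satisfy
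$$\partial\Omega_n=\omega_n\Omega_n\qquad(0\le n\le N). \tag{13}$$

We apply Lemma 1 to $T_n=\ell(q_n)\Omega_n$. Since $\alpha=\ell_1m_1$ and $\beta=\ell_1m_0+\ell_0m_1$, we have
$$\omega_n=\ell_1m(q_n)w_n+m_1w_n\ell(q_n)+\sigma q_n.$$
Together with (12) and (13), this gives, for $n<N$,
$$u_n=\ell_1w_{n+1}m(q_n)+m_1\ell(q_n)w_n+\sigma q_n,\qquad v_{n+1}=\ell(q_{n+1})S_{n+1}m(q_n). \tag{14}$$
The derivative $u_n'$ is the sum of the following three expressions:
$$\begin{aligned}
\ell_1w_{n+1}'\,m(q_n)&=v_{n+1}-S_{n+1}f_n,\\
\alpha(w_{n+1}q_n'+q_n'w_n)+\sigma q_n'&=S_{n+1}f_n-f_nS_n,\\
m_1\ell(q_n)\,w_n'&=f_nS_n-v_n .
\end{aligned}$$
These identities follow from (12), except for the third when $n=0$. In that case (7) and (4) give $m_1w_0'=m(q)S_0-\chi$, which proves it.

Thus $u_n'=v_{n+1}-v_n$. Lemma 1, applied to both orders of the factors of $f$, yields
$$\Theta_n=\ell(q_n)\Omega_n,\qquad \hat\Theta_n=m(q_n)\Omega_n. \tag{15}$$
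Moreover, (14) gives
$$u_n-\hat u_n=(\ell_1m_0-\ell_0m_1)(w_{n+1}-w_n).$$
Summing this identity and using (15) gives the first two rows of the table. For $f=1$ we have $\Theta_n=\Omega_n$, $\omega_n=-\mu q_n$ and $\Theta_n\Theta_{n-1}^{-1}=\kappa-\mu w_n$. These give the third row.

**(c)** Condition (5) passes from $(g,Q)$ to $(g_1,Q_1)$. By (a), it is enough to treat step $0$.

If $y=0$, then (2a) gives $F=bF$, contrary to $b\neq1$.

If $f(q)=0$, then $q$ is a scalar root $e$ of $f$, because $f$ splits over $\mathbb F$. Equation (2a) then gives $(e-t)g(e)=0$. This contradicts $F\neq0$ and $\gcd(f,g)=1$.

So Lemma 3 applies. Put $z^\circ=yp^\circ=w_1-b$. Suppose that one of $z^\circ$, $z^\circ+b-1$, $Q(-b-z^\circ)$ vanishes. Then $z^\circ\in\mathbb F$, because $Q$ is a nonzero polynomial. Lemma 2 over $R^{\rm op}$ now gives
$$z^\circ(z^\circ+b-1)\,Fy^{-1}=Q(-b-z^\circ)\,y .$$
One side vanishes, so both do. Hence $z^\circ\in\{0,1-b\}$ and $Q(-b)Q(-1)=0$, contrary to (5). ∎

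**The opposite direction.** By Lemma 3, $(q,p^\circ)$ solves a system of the form (2) over $R^{\rm op}$. Apply Theorem A there and return by Lemma 3. Under the corresponding invertibility conditions, this gives Hankel formulas for solutions of $P(b,g+n\dot f,Q(X+n))$.

## 6. Proof of Theorem B

In each case we construct a chain satisfying
$$u_j'=v_{j+1}-v_j,\qquad v_{j+1}'=u_{j+1}v_{j+1}-v_{j+1}u_j. \tag{16}$$
The element $v_{j+1}$ will be defined from level $j$ without any inversion, and the passage to level $j+1$ will need only $v_{j+1}^{-1}$.

With $\omega=u_0$, the products $T_j=v_j\cdots v_1$ then satisfy $\partial T_j=u_jT_j$. By Lemma 1 they form the Hankel sequence with data $(1,u_0,v_0)$. So the chain continues exactly as long as the $\Theta_j$ are invertible, and it suffices to describe one step.

**Type II.** The step is the known Bäcklund transformation [RR, AS]. With $v=x-\frac12(u'+u^2)$, the equation is equivalent to
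$$u'=2x-u^2-2v,\qquad v'=uv+vu-2a .$$
Put $\tilde v=u'+v=2x-u^2-v$. Then
$$\tilde v'=2(a+1)-u\tilde v-\tilde vu .$$
In particular $\tilde v\ne0$ if $a\ne-1$. If $\tilde v$ is invertible, put $\tilde u=-u+2(a+1)\tilde v^{-1}$. Then
$$\tilde v'=\tilde u\tilde v-\tilde vu=\tilde u\tilde v+\tilde v\tilde u-2(a+1),$$
$$\tilde u'=-u'+u^2-\tilde u^2=2x-\tilde u^2-2\tilde v .$$
This proves (16) and shifts $a$ to $a+1$.

**Type III($D_7$).** The system gives
$$(qp)'=tp-q,\qquad (pq)'=pt-q,$$
and it forces $p\ne0$. Put $\tilde q=tp$. If $p$ is invertible, put
$$\tilde p=-(q+ap^{-1}+p^{-2})\,t^{-1}.$$
Then $\tilde q\tilde p=-t(pq+a+p^{-1})t^{-1}$, and
$$\tilde q'=(1-a)tp-2tpqp-t=2\tilde q\tilde p\tilde q+(a+1)\tilde q+t=(\tilde q\tilde p+1)\tilde q-\tilde q\,qp .$$
Since $(tXt^{-1})'=tX't^{-1}$ and $(p^{-1})'=2q+ap^{-1}+p^{-2}$, we also have $(\tilde q\tilde p)'=t\tilde p-\tilde q$. As $\tilde q$ is invertible, it follows that
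$$\tilde p'=-2\tilde p\tilde q\tilde p-(a+1)\tilde p-1.$$
So $(\tilde q,\tilde p)$ solves the system with parameter $a+1$, and (16) holds with $u_j=q_jp_j+j$ and $v_j=q_j$. ∎

## 7. A Lax pair for Painlevé VI

Let $f=X(X-1)$. Choose $\rho\in\mathbb F$ with $Q(-\rho)=0$, and put $d=b+\mu-2\rho$. Then $\rho(d+\rho)=\kappa$. Define
$$(\xi_0,\eta_0,b_0)=\big((q-1)p+\rho,\ q,\ -\nu\big),\qquad (\xi_1,\eta_1,b_1)=\big(qp+\rho,\ 1-q,\ \mu+\nu\big),$$
$$M_e=\begin{pmatrix}1\\ \xi_e\end{pmatrix}\begin{pmatrix}b_e-\eta_e\xi_e&\eta_e\end{pmatrix}\qquad(e=0,1),$$
$$A_0=M_0+(b-\rho)I,\qquad A_1=M_1,\qquad L=A_0+A_1 .$$
The first row of $L$ is $(d,1)$.

Let $\zeta$ be a central variable with $\zeta'=0$, and expand inverses in powers of $\zeta^{-1}$. Write $E_{ij}$ for the matrix units and $E=E_{22}$. Set
$$A(\zeta)=\frac{A_0}{\zeta}+\frac{A_1}{\zeta-1}-(\zeta-t)^{-1}EL,\qquad C(\zeta)=\begin{pmatrix}d\zeta+k&\zeta-t\\ r&-\rho t\end{pmatrix},$$
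where
$$k=f(q)p+ypq+(t-1)qp+b(q-1)+g(q)+(\rho-\mu)t,\qquad r=(A_1)_{21}-tL_{21}.$$
Encoding poles by a resolvent is a familiar device from Harnad duality [H].

**Theorem C.** *If $(q,p)$ solves (2), then*
$$A'+\partial_\zeta\big(\zeta(\zeta-1)A\big)=\partial_\zeta C+[C,A]. \tag{17}$$
*This is the compatibility condition of the system*
$$\partial_\zeta Y=AY,\qquad Y'=\big(C-\zeta(\zeta-1)A\big)Y.$$
*Conversely, (17) implies (2) when $f(q)$ is invertible.*

If $t$ is an $n\times n$ matrix with distinct eigenvalues, then $\partial_\zeta Y=AY$ is a Fuchsian system of rank $2n$. Its singularities lie at $0,1,\infty$ and at the eigenvalues of $t$.

*Proof.* Conjugating by $I+\xi_eE_{21}$ shows that the equation $A_e'=[C(e),A_e]$ follows from
$$\xi_e'=r-\rho t\xi_e-\xi_e(de+k)-\xi_e(e-t)\xi_e, \tag{18}$$
$$\eta_e'=\big(de+k+(e-t)\xi_e\big)\eta_e+\eta_e\big(\rho t+\xi_e(e-t)\big)-b_e(e-t). \tag{19}$$
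It is equivalent to these two equations if $\eta_e$ is invertible. We have
$$k-t\xi_0=fp+yp(q-1)+b(q-1)+g-\mu t,$$
$$d+k+(1-t)\xi_1=fp+ypq+bq+g+\mu(1-t)-\rho .$$
Substitution shows that each of the two equations (19) is (2a).

Since $\xi_1-\xi_0=p$, the difference of the two equations (18) is
$$p'=-\rho tp-pk-(d\xi_1+\xi_1^2)+(\xi_1t\xi_1-\xi_0t\xi_0).$$
This is (2b), because
$$d\xi_1+\xi_1^2=qpqp+(b+\mu)qp+\kappa,$$
$$\xi_1t\xi_1-\xi_0t\xi_0=qptp+ptqp-ptp+\rho(tp+pt).$$

Now assume (2), and for the moment define $r$ by (18) with $e=0$. Then $A_e'=[C(e),A_e]$ holds for both values of $e$. Write $C=C_0+\zeta C_1$, where $C_1=(I-E)L$. Adding the two equations gives
$$L'=[C_0,L]+[C_1,A_1].$$
The $(1,1)$ entry says that $r=(A_1)_{21}-tL_{21}$, so $r$ has the stated value. The second row then gives
$$EL'=-\rho tEL-ELC_0-tELC_1. \tag{20}$$

Put $Z=(\zeta-t)^{-1}$. The following identities hold whether or not (2) does:
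$$Z'+\partial_\zeta\big(\zeta(\zeta-1)Z\big)=1,\qquad \zeta Z=1+tZ,\qquad CZE=E_{12}-\rho tZE,$$
$$[C_1,L]-E_{12}L+ELC_1=dC_1-C_1^2=0 .$$
They show that the left side of (17) minus the right side equals
$$\sum_{e=0,1}\frac{A_e'-[C(e),A_e]}{\zeta-e}-Z\big(EL'+\rho tEL+ELC_0+tELC_1\big). \tag{21}$$
This vanishes by (18)–(20).

Conversely, suppose that (21) vanishes. Multiply it on the left by $\zeta(\zeta-1)(\zeta-t)$ and set $\zeta=e$. Since $e-t$ is invertible, $A_e'=[C(e),A_e]$. If $f(q)$ is invertible, so are $\eta_0$ and $\eta_1$. Then (18) and (19) hold, and they give (2). ∎

## 8. Matrix solutions of type VI

Let $R$ be the algebra of germs at $s=0$ of holomorphic matrix functions, with derivation $d/ds$. For a constant matrix $B$ with $B$ and $1-B$ invertible, the function
$$t=(1-e^sB)^{-1}$$
satisfies $t'=t(t-1)$. System (2) then has a solution for arbitrary initial matrices $q(0),p(0)$, which need not commute with $B$ or with each other.

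Assume (5). The determinants that must be nonzero for regularity are rational functions of the entries of $t(0),q(0),p(0)$. They are nonzero at generic scalar data, by Theorem A(c) applied to the field $\mathbb C(t,q,p)$. Hence Theorem A(a,b) holds for all $n$ when the initial data lie outside a countable union of algebraic hypersurfaces.

For an explicit family, take $\kappa=0$ and $\sigma=-b-\mu\neq0$. Let $\Omega$ be an invertible solution of the linear equation
$$\Omega''=(\nu-b-\mu t)\Omega'-\sigma\nu t\,\Omega .$$
Thus $\Omega=h_1(t)K_1+h_2(t)K_2$, where $K_1,K_2$ are constant matrices and $h_1,h_2$ are independent solutions of the scalar equation of hypergeometric type
$$t^2(t-1)^2h_{tt}+t(t-1)\big((2+\mu)t+b-\nu-1\big)h_t+\sigma\nu t\,h=0 .$$
Put $\varphi=\sigma^{-1}\Omega'$. Direct substitution shows that $(q,p)=(\varphi\Omega^{-1},0)$ solves (2).

Here $\chi=0$ for both Hankel sequences, so their entries are $\varphi^{(k)}\Omega^{-1}$ and $(\varphi-\Omega)^{(k)}\Omega^{-1}$. Write $W_n[\varphi]=\big|(\varphi^{(i+j)})_{i,j=0}^n\big|_{nn}$. Theorem A gives
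$$q_n=W_n[\varphi]\,\big(W_n[\varphi]-W_n[\varphi-\Omega]\big)^{-1}.$$
Under (5), the genericity argument above applies with the field $\mathbb C(t,q)$ and $p=0$. So for generic $B,K_1,K_2$, this formula gives the $q$-component of a solution of the Painlevé VI system $P(b,g_n,Q_n)$ for every $n\geq0$.

## References

[A] V. E. Adler, *Painlevé type reductions for the non-Abelian Volterra lattices*, J. Phys. A 54, 035204; arXiv:2010.09021.

[AK] V. E. Adler, M. P. Kolesnikov, *Non-Abelian Toda lattice and analogs of Painlevé III equation*, J. Math. Phys. 63 (2022), 103504.

[AS] V. E. Adler, V. V. Sokolov, *On matrix Painlevé II equations*, Theoret. Math. Phys. 207 (2021); arXiv:2012.05639.

[B] I. Bobrova, *Affine Weyl groups and non-Abelian discrete systems: an application to the d-Painlevé equations*, arXiv:2403.18463.

[BGS] M. Bershtein, A. Grigorev, A. Shchechkin, *Hamiltonian reductions in matrix Painlevé systems*, Lett. Math. Phys. 113 (2023), 47.

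[BRRS] I. Bobrova, V. Retakh, V. Rubtsov, G. Sharygin, *A fully noncommutative analog of the Painlevé IV equation and a structure of its solutions*, J. Phys. A 55 (2022), 475205.

[BS] I. Bobrova, V. Sokolov, *Classification of Hamiltonian non-abelian Painlevé type systems*, J. Nonlinear Math. Phys. 30, 646; arXiv:2209.00258.

[H] J. Harnad, *Dual isomonodromic deformations and moment maps to loop algebras*, Comm. Math. Phys. 166 (1994), 337–365.

[K] H. Kawakami, *Matrix Painlevé systems*, J. Math. Phys. 56 (2015), 033503.

[KMNOY] K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta, Y. Yamada, *Determinant formulas for the Toda and discrete Toda equations*, Funkcial. Ekvac. 44 (2001), 291.

[KMO] K. Kajiwara, M. Mazzocco, Y. Ohta, *A remark on the Hankel determinant formula for solutions of the Toda equation*, J. Phys. A 40 (2007).

[KNY] K. Kajiwara, M. Noumi, Y. Yamada, *Geometric aspects of Painlevé equations*, J. Phys. A 50 (2017), 073001.

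[RR] V. Retakh, V. Rubtsov, *Noncommutative Toda chains, Hankel quasideterminants and the Painlevé II equation*, J. Phys. A 43 (2010), 505204; arXiv:1007.4168.
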